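\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\PA}{\CP\bbA}
\newcommand{\PB}{\CP\bbB}
\newcommand{\PdA}{\CP^{\dag}\bbA}
\newcommand{\PdB}{\CP^{\dag}\bbB}
\newcommand{\uphi}{\phi_{\uparrow}}
\newcommand{\dphi}{\phi^{\downarrow}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Info}{\mathbf{Info}}
\newcommand{\CCat}{\mathbf{CCat}}
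\newcommand{\op}{\mathrm{op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\olra}{\rightsquigarrow}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Distributors between small categories]{Distributors between small categories: Isbell adjunctions, Kan adjunctions and large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen and Zhang proved that the algebras of the Isbell monad and of the Kan monad of a quantaloid-enriched distributor form complete and cocomplete categories that depend functorially on the distributor. They asked for similar results over small categories. It is proved that their functoriality theorem extends to all Kan monads and to the Isbell monads of finite-valued distributors. For arbitrary Isbell monads it holds if there is a proper class of strong cardinals, and fails if the measurable cardinals are bounded. The algebras of every Isbell monad have a cogenerating set if and only if there is a proper class of almost strongly compact cardinals.
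\end{abstract}

\maketitle

\section{Introduction}

A distributor $\phi:\bbA\olra\bbB$ between small categories is a functor $\bbA^{\op}\times\bbB\lra\Set$. Write $\PA=[\bbA^{\op},\Set]$ and $\PdB=[\bbB,\Set]^{\op}$. Attached to $\phi$ are its Isbell adjunction and its Kan adjunction,
\[
\uphi\dashv\dphi:\PA\rightharpoonup\PdB\qquad\text{and}\qquad\phi^*\dashv\phi_*:\PB\rightharpoonup\PA .
\]
Let $\CM(\phi)$ and $\CK(\phi)$ be the categories of algebras of the monads $\dphi\circ\uphi$ and $\phi_*\circ\phi^*$.

Shen and Zhang \cite{SZ} studied these constructions for categories enriched over a small quantaloid $\CQ$. Their main theorem says that $\CM$ and $\CK$ are functors, respectively covariant and contravariant, from distributors and infomorphisms to complete (equivalently, cocomplete) $\CQ$-categories and left adjoints, and that the free cocompletion $\CP$ factors through each of them. The first question in \cite[Section 6]{SZ} asks for similar results for distributors between small categories. This paper answers that question.

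The difficulty lies in the colimits of $\CM(\phi)$. Over a quantaloid every monad is idempotent, so its algebras are reflective. Over $\Set$ the Isbell monad is the codensity monad of $b\mapsto\phi(-,b)$, which in general is neither idempotent nor accessible. It is shown here (Theorem \ref{functorial}) that
\begin{itemize}
\item $\CK$ is always functorial, and so is $\CM$ on distributors with finite values;
\item $\CM$ is functorial on all distributors if there is a proper class of strong cardinals;
\item some $\CM(\phi)$ lacks coequalizers if the measurable cardinals are bounded. If there are no measurable cardinals, $\phi$ can be taken to have countable values.
\end{itemize}
Thus the functoriality theorem for small categories is independent of ZFC, provided that a proper class of strong cardinals is consistent.

Over a quantaloid, $\CM(\phi)$ has two further properties: it is cogenerated by the presheaves $\phi(-,b)$, and every limit-preserving functor out of it is a right adjoint. For the analogues of these properties we find the exact hypothesis. For each infinite cardinal $\delta$, the following are equivalent (Theorem \ref{exact}):
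\begin{itemize}
\item there is a $\delta$-strongly compact cardinal;
\item $\CM(\phi)$ has a cogenerating set whenever the values of $\phi$ have cardinality less than $\delta$;
\item for all such $\phi$, every limit-preserving functor out of $\CM(\phi)$ has a left adjoint.
\end{itemize}
The factorizations of $\CP$ survive if the Yoneda distributors, which are large, are admitted. With small distributors alone, it is a theorem of ZFC that the cocompleteness of all $\CM(\phi)$ and a factorization of $\CP$ through $\CM$ exclude each other (Theorem \ref{factor}). The functoriality results pass to categories enriched over any locally presentable symmetric monoidal closed category (Corollary \ref{enriched}).

The theorem of \cite{SZ} has been developed further in \cite{STZ,ST,LS}, always over a quantaloid. For ordinary categories, Avery and Leinster \cite{AL} show that the fixed points of the Isbell adjunction have few limits and colimits, and are functorial only in a restricted sense. Pavlovic and Hughes \cite{PH} take the algebras instead as the categorical form of a concept lattice. We know of no earlier work that decides whether these algebras are cocomplete. For an arbitrary monad on a cocomplete category they need not be, by an example of Ad\'amek \cite{Ada}. Section \ref{example} adapts his idea of partial operations that become total in a quotient; the new point is to obtain such a monad from a small distributor. The links between codensity, ultrafilters, compactness and measurable cardinals go back to Isbell \cite{Isb}; see \cite{Lei,DiL}. The use of pure subobjects and strong compactness in Section \ref{positive} is in the tradition of \cite{Tay,MP,BR}. The large cardinal axiom that we arrive at is also equivalent to the accessibility of powerful images of accessible functors \cite{BR,BU}.

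\section{Distributors between small categories}

In this section we fix notation and collect the known facts that are needed. We work in ZFC, with the customary use of global choice (a conservative extension) for selecting adjoints. Distributors are between small categories unless otherwise stated, and $\delta$ is an infinite cardinal. A distributor $\phi$ is \emph{$\delta$-bounded} if $|\phi(a,b)|<\delta$ for all $a,b$. The \emph{size} of a presheaf is the cardinality of the disjoint union of its values.

For $\phi:\bbA\olra\bbB$, the four functors of the introduction are
\begin{align*}
(\uphi X)(b)&=\PA(X,\phi(-,b)), & (\dphi Y)(a)&=[\bbB,\Set](Y,\phi(a,-)),\\
\phi^*Z&=\textstyle\int^{b}Z(b)\times\phi(-,b), & (\phi_*X)(b)&=\PA(\phi(-,b),X).
\end{align*}
Write $(T,\eta,m)$ for the Isbell monad $\dphi\circ\uphi$. An element $\theta\in TX(a)$ assigns to each $f:X\lra\phi(-,b)$ an element $\theta(f)\in\phi(a,b)$, naturally in $b$. If $\ev_f:TX\lra\phi(-,b)$ denotes the map $\theta\mapsto\theta(f)$, then
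\begin{equation}\label{monad}
\eta(x)(f)=f(x),\qquad Tg(\theta)(f)=\theta(f\circ g),\qquad m(\Theta)(f)=\Theta(\ev_f).
\end{equation}

We use the basic theory of monads and the adjoint functor theorems as in \cite[Chapters V and VI]{Mac}. In particular, $\CM(\phi)$ is complete and well-powered, and $\dphi$ lifts to a functor $\PdB\lra\CM(\phi)$. The forgetful functor creates coequalizers of pairs that have a split coequalizer in $\PA$. For each algebra $(X,\xi)$, the map $\xi$ is a retraction of $\eta$, and it is the coequalizer in $\CM(\phi)$ of $m,T\xi:TTX\lra TX$.

For a functor $F:\bbA\lra\bbA'$, let $F^{\la}:\PA'\lra\PA$ be restriction along $F$, and let $F^{\ra}$ be its left adjoint.

\begin{defn}
An \emph{infomorphism} from $\phi:\bbA\olra\bbB$ to $\psi:\bbA'\olra\bbB'$ consists of functors $F:\bbA\lra\bbA'$ and $G:\bbB'\lra\bbB$ together with a natural isomorphism $\phi(-,G-)\cong\psi(F-,-)$.
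\end{defn}

The resulting category is denoted by $\Info$, and its full subcategory of $\delta$-bounded distributors by $\Info_\delta$. The 2-category of complete and cocomplete locally small categories and left adjoints is denoted by $\CCat$.

\begin{lem}\label{lift}
Let $L:\CC\lra\CD$ and $L':\CC'\lra\CD'$ be left adjoints, with induced monads $T$ and $T'$. Let $H:\CC\lra\CC'$ have a right adjoint $H^r$, let $N:\CD\lra\CD'$ be a functor, and let an isomorphism $L'H\cong NL$ be given. Then $H^r$ lifts to a functor $\CC'^{\,T'}\lra\CC^T$, compatibly with the pasting of such squares. If $\CC'^{\,T'}$ is cocomplete, the lifting has a left adjoint.
\end{lem}

\begin{proof}
The Kleisli category of $T$ has the objects of $\CC$ and the hom-sets $\CD(LX,LY)$. So the square yields a functor between the Kleisli categories that extends $H$, and pasting of squares corresponds to composition of these functors. The category $\CC^T$ can be identified with that of objects $X$ equipped with an extension of the presheaf $\CC(-,X)$ to the Kleisli category \cite{Lin,Str}. An extension of $\CC'(-,X')$ restricts to an extension of $\CC'(H-,X')\cong\CC(-,H^rX')$, and this is the required lifting. The last assertion is the adjoint lifting theorem \cite[Theorem 4.5.6]{Bor}: a lifting of a right adjoint along monadic functors is a right adjoint as soon as its domain has coequalizers.
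\end{proof}

A filter is \emph{$\delta$-complete} if it is closed under intersections of fewer than $\delta$ members. We write $\beta I$ for the set of ultrafilters on a set $I$, and $\beta_\delta I$ for the set of $\delta$-complete ones. If $u\in\beta_\delta I$ and $f$ maps $I$ to a set of cardinality less than $\delta$, then $f$ is constant on a member of $u$, and $\lim_u f$ denotes its value there. These limits commute with arbitrary functions of finitely many variables between such sets. The same symbol is used for limits in compact Hausdorff spaces. The measurable cardinals are bounded if and only if, for some uncountable $\delta$, all $\delta$-complete ultrafilters are principal \cite{Kan}.

A cardinal $\kappa\geq\delta$ is \emph{$\delta$-strongly compact} if every $\kappa$-complete filter, on any set, extends to a $\delta$-complete ultrafilter. This property passes to larger cardinals, and every infinite cardinal is $\omega$-strongly compact. There is a $\delta$-strongly compact cardinal for every $\delta$ if and only if there is a proper class of almost strongly compact cardinals \cite[Proposition 2.4]{BR}. An ultrafilter on a cardinal $\lambda$ is \emph{uniform} if all its members have cardinality $\lambda$.

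\begin{thm}[\cite{Ket,Usu}]\label{ketonen}
Let $\delta\leq\kappa$ be uncountable cardinals. Then $\kappa$ is $\delta$-strongly compact if and only if every regular $\lambda\geq\kappa$ carries a uniform $\delta$-complete ultrafilter.
\end{thm}

Finally, $\kappa$ is \emph{strong} if for every ordinal $\lambda$ there is an elementary embedding $j:V\lra M$ into a transitive class, with critical point $\kappa$ and $V_\lambda\subseteq M$. Strong cardinals are inaccessible, and quantification over these embeddings is expressible in ZFC by means of extenders \cite[Section 26]{Kan}.

\section{Algebras of Isbell monads}\label{positive}

We give two sufficient conditions for the cocompleteness of $\CM(\phi)$. The first comes from a bound on quotient algebras, the second from a bound on subalgebras.

\begin{prop}\label{cogenerator}
If $\phi:\bbA\olra\bbB$ is $\delta$-bounded and there is a $\delta$-strongly compact cardinal, then $\CM(\phi)$ has a cogenerating set.
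\end{prop}

\begin{proof}
Choose a regular $\delta$-strongly compact cardinal $\kappa$ greater than the number of morphisms of $\bbB$. Put $\nu=2^\kappa$, so that $\nu^{<\kappa}=\nu$. Let $(X,\xi)$ be an algebra and let $x_1\neq x_2$ in $X(a_0)$. We shall separate $x_1$ and $x_2$ by a homomorphism into an algebra whose values have cardinality at most $2^\nu$. This suffices, since up to isomorphism there is only a set of such algebras.

Consider the functors $Y_0=\uphi X$ and $Y_1=\uphi TX$ from $\bbB$ to $\Set$, and the natural transformations
\[
d_0,d_1:Y_0\lra Y_1,\qquad d_0(f)=\ev_f,\quad d_1(f)=f\circ\xi .
\]
By (\ref{monad}), $\dphi$ takes $d_0$ and $d_1$ to the maps $p=m$ and $q=T\xi$ from $TTX$ to $TX$. Since $\eta$ is injective, some $f_0$ in $Y_0$ has $f_0(x_1)\neq f_0(x_2)$.

{\bf Step 1.} A pure subdiagram of $d_0,d_1:Y_0\lra Y_1$.

Let $Y$ be the disjoint union of all the sets $Y_i(b)$. It carries fewer than $\kappa$ partial unary operations, namely $d_0$, $d_1$ and the actions of the morphisms of $\bbB$. Colour each element of $Y_i(b)$ by $(i,b)$, and each $f\in Y_0(b)$ additionally by $(f(x_1),f(x_2))$. At most $\kappa$ colours occur. Call two subsets containing $t\subseteq Y$ \emph{isomorphic over $t$} if some bijection between them fixes $t$ pointwise and respects the colours and the graphs of the operations. For $|t|<\kappa$, the subsets of cardinality less than $\kappa$ that contain $t$ fall into at most $\nu$ isomorphism classes over $t$.

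Hence there is an increasing chain $(Z^\alpha)_{\alpha<\kappa}$ of subsets of $Y$, closed under the operations and of cardinality at most $\nu$, with the following properties: $f_0\in Z^0$, and for every $t\subseteq Z^\alpha$ with $|t|<\kappa$, the set $Z^{\alpha+1}$ includes a representative of each of these classes. The union $Z$ has cardinality at most $\nu$. It consists of subfunctors $Z_i\subseteq Y_i$ with $d_0,d_1:Z_0\lra Z_1$. Let $s\subseteq Y$ with $|s|<\kappa$. By regularity, $s\cap Z$ lies in some $Z^\alpha$. So there is a map
\[
\rho_s:s\lra Z
\]
that fixes $s\cap Z$, preserves colours, and commutes with each operation whenever argument and value both lie in $s$.

{\bf Step 2.} The restriction maps $r_i:\dphi Y_i\lra\dphi Z_i$ have compatible sections.

On the set of all $s\subseteq Y$ with $|s|<\kappa$, the sets $\{s\mid s\supseteq t\}$ with $|t|<\kappa$ generate a $\kappa$-complete filter. Extend it to a $\delta$-complete ultrafilter $\CU$. For $\theta\in(\dphi Z_i)(a)$ and $y\in Y_i(b)$, put
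\[
e_i(\theta)(y)=\lim_{s\to\CU}\theta(\rho_s y)\in\phi(a,b).
\]
The limit exists because $y\in s$ for almost all $s$ and $|\phi(a,b)|<\delta$. For each $y$ and each operation $g$ defined at $y$, we have $\rho_s(gy)=g\rho_s(y)$ for almost all $s$. Therefore $e_i(\theta)$ is natural in $b$, the map $e_i:\dphi Z_i\lra\dphi Y_i$ is a morphism of presheaves, and
\begin{equation}\label{sections}
r_ie_i=1,\qquad pe_1=e_0p',\qquad qe_1=e_0q' .
\end{equation}
Here $p',q':\dphi Z_1\lra\dphi Z_0$ are induced by $d_0,d_1$. Of course $r_0p=p'r_1$ and $r_0q=q'r_1$. Since the maps $\rho_s$ preserve colours, we also have
\begin{equation}\label{colours}
e_0r_0\eta(x_k)=\eta(x_k)\qquad(k=1,2).
\end{equation}

{\bf Step 3.} The pair $p',q'$ has a split coequalizer in $\PA$.

Let $\tau=r_1\eta_{TX}e_0$ and $n=r_0\eta\xi e_0$. From $p\eta_{TX}=1$ and $q\eta_{TX}=\eta\xi$ we get $p'\tau=1$ and $q'\tau=n$. By (\ref{sections}) and the associative law $\xi p=\xi q$,
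\[
np'=r_0\eta\xi pe_1=r_0\eta\xi qe_1=nq'.
\]
Thus $nn=nq'\tau=np'\tau=n$. Split this idempotent as $n=\iota\pi$, with $\pi:\dphi Z_0\lra X'$ and $\pi\iota=1$. Then $\pi p'=\pi q'$, and $\iota,\tau$ exhibit $\pi$ as a split coequalizer.

{\bf Step 4.} Separation.

The maps $p',q',r_0$ are homomorphisms, being in the image of $\dphi$. By Step 3, $X'$ has an algebra structure that makes $\pi$ a homomorphism. The homomorphism $\pi r_0$ coequalizes $p$ and $q$, so $\pi r_0=h\xi$ for a homomorphism $h:X\lra X'$, and then $h=\pi r_0\eta$. For $k=1,2$,
\begin{align*}
\iota h(x_k)&=r_0\eta\xi e_0r_0\eta(x_k)&&(\text{since }\iota\pi=n)\\
&=r_0\eta\xi\eta(x_k)&&(\text{by Equation (\ref{colours})})\\
&=r_0\eta(x_k).
\end{align*}
Evaluation at $f_0\in Z$ shows that $h(x_1)\neq h(x_2)$. Finally, $|X'(a)|\leq|(\dphi Z_0)(a)|\leq\delta^{\nu}=2^\nu$ for all $a$.
\end{proof}

The pigeonhole argument in Step 1 of the next proof is of the kind used to build Laver functions for strong cardinals \cite{GS}.

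\begin{lem}\label{subalgebra}
Let $\kappa$ be a strong cardinal such that $V_\kappa$ contains $\bbA$, $\bbB$ and $\phi:\bbA\olra\bbB$. In any algebra $(X,\xi)$, every subpresheaf of size less than $\kappa$ lies in a subalgebra of size less than $\kappa$.
\end{lem}

\begin{proof}
Let $D_0$ be the given subpresheaf, and define a chain $(D_\alpha)_{\alpha\leq\kappa}$ of subpresheaves of $X$ as follows. Take unions at limit ordinals. Given $D_\alpha$ with inclusion $\iota_\alpha$, let $D_{\alpha+1}$ be the image of $\xi\circ T\iota_\alpha$, and let
\[
\ep_\alpha:TD_\alpha\lra D_{\alpha+1}
\]
be the resulting surjection. The unit law gives $D_\alpha\subseteq D_{\alpha+1}$. As $\kappa$ is inaccessible, $D_\alpha$ has size less than $\kappa$ for $\alpha<\kappa$. After renaming elements of $X$, we may assume that the terms of the sequence $s=(D_\alpha,\ep_\alpha)_{\alpha<\kappa}$ belong to $V_\kappa$. We show that some $D_{\alpha+1}$ with $\alpha<\kappa$ is a subalgebra. Below, the parameter $\phi$ is understood to include $\bbA$ and $\bbB$.

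Call $\alpha$ \emph{good for $s$} if $\phi\in V_\alpha$, the terms of $s|\alpha$ belong to $V_\alpha$, and there is an elementary embedding $k:V_{\alpha+\omega}\lra N$ with critical point $\alpha$, into a transitive set $N\supseteq V_{\alpha+\omega}$, such that the surjections in the $\alpha$th terms of $s$ and of $k(s|\alpha)$ have the same kernel. Both surjections have domain $TD_\alpha$. Indeed, $k$ fixes every element of $V_\alpha$, and $N$ computes $TD_\alpha$ correctly.

{\bf Step 1.} Some $\alpha<\kappa$ is good for $s$.

Let $j:V\lra M$ have critical point $\kappa$, with $V_{\kappa+\omega}\subseteq M$. The $\kappa$th term of $j(s)$ provides a surjection with domain $TD_\kappa$; call its kernel $R_j$. There is only a set of possible kernels. Since $\kappa$ is strong, one kernel $R$ has the following property: for arbitrarily large $\lambda$ it equals $R_j$ for some $j:V\lra M$ with $V_\lambda\subseteq M$.

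Fix $j$ with $R_j=R$, and let $k:V_{\kappa+\omega}\lra j(V_{\kappa+\omega})$ be its restriction. Then choose $j':V\lra M'$ with $R_{j'}=R$ such that $k$ and its codomain belong to $M'$. As $j'(s)|\kappa=s$ and $j'(\phi)=\phi$, the embedding $k$ witnesses in $M'$ that $\kappa$ is good for $j'(s)$. Since $\kappa<j'(\kappa)$, the claim follows by elementarity.

Fix a good $\alpha$ and a witness $k$. Write $D=D_\alpha$ and $\iota=\iota_\alpha$. Let $\ep':TD\lra k(D)$ be the surjection in the $\alpha$th term of $k(s|\alpha)$, followed by the inclusion into $k(D)$. Since $k$ fixes $\phi$ and its elements, a morphism of presheaves is defined by
\[
\sigma:k(D)\lra TD,\qquad\sigma(y)(f)=k(f)(y).
\]

{\bf Step 2.} $\ep_\alpha\sigma\ep'=\ep_\alpha$.

Let $Z=\coprod_{\gamma<\alpha}TD_\gamma$. Let $u:Z\lra TD$ be induced by the inclusions $D_\gamma\subseteq D$, and let $w:Z\lra D$ be induced by the maps $\ep_\gamma$. Then $\iota\circ w=\xi\circ T\iota\circ u$. Given $\theta\in TD(a)$, let $z$ be the copy of $\theta$ in the $\alpha$th summand of $k(Z)$. Define $\Theta\in TZ(a)$ by $\Theta(g)=k(g)(z)$ for $g:Z\lra\phi(-,b)$. For each $f:D\lra\phi(-,b)$, we have $k(f)|D=f$, and so
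\begin{align*}
Tw(\Theta)(f)&=k(f\circ w)(z)=k(f)(\ep'\theta)=\sigma(\ep'\theta)(f),\\
(m\circ Tu)(\Theta)(f)&=k(\ev_f\circ u)(z)=\theta(k(f)|D)=\theta(f).
\end{align*}
Consequently, in $X$,
\begin{align*}
\ep_\alpha\sigma\ep'(\theta)&=\xi\circ T(\iota\circ w)(\Theta)&&(\text{by the first line})\\
&=\xi\circ T\xi\circ TT\iota\circ Tu(\Theta)\\
&=\xi\circ T\iota\circ m\circ Tu(\Theta)&&(\text{by associativity and naturality of }m)\\
&=\ep_\alpha(\theta).&&(\text{by the second line})
\end{align*}

{\bf Step 3.} $D_{\alpha+1}$ is a subalgebra.

Since $\ep'$ and the surjection $\ep_\alpha$ have the same kernel, $\ep'=e\circ\ep_\alpha$ for some $e:D_{\alpha+1}\lra k(D)$. By Step 2, $\sigma\circ e$ is a section of $\ep_\alpha$. Hence $T\ep_\alpha$ is surjective. Now
\[
\xi\circ T\iota_{\alpha+1}\circ T\ep_\alpha=\xi\circ T\xi\circ TT\iota=\xi\circ T\iota\circ m
\]
takes its values in $D_{\alpha+1}$, and therefore so does $\xi\circ T\iota_{\alpha+1}$.
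\end{proof}

\begin{prop}\label{strong}
If there is a proper class of strong cardinals, then every $\CM(\phi)$ is cocomplete.
\end{prop}

\begin{proof}
Given a small diagram of algebras, take $\kappa$ as in Lemma \ref{subalgebra} and greater than the total size of the diagram. Every cocone then factors through an algebra of size less than $\kappa$. This is the solution set condition for the diagonal functor of the complete category $\CM(\phi)$, so the general adjoint functor theorem provides the colimit.
\end{proof}

\section{Compact spaces as algebras}\label{example}

For each uncountable $\delta$, this section constructs one $\delta$-bounded distributor $\phi_\delta$ that yields both of our negative results.

Let $\bbA$ be the three-object category whose presheaves are the cospans of sets
\[
X=\big(E_X\xrightarrow{\ p\ }V_X\xleftarrow{\ i\ }S_X\big).
\]
For such an $X$, put
\[
L_X=p^{-1}(i(S_X)),\qquad N_X=E_X\setminus L_X,\qquad W_X=V_X\setminus i(S_X).
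\]
Every morphism $X\lra Y$ carries $L_X$ into $L_Y$. When $S_X$ is a singleton, its image in $V_X$ is denoted by $o$. Call $X$ \emph{narrow} if $S_X$ is a singleton, $L_X$ is finite, and $|E_X|,|V_X|<\delta$.

\begin{defn}
A \emph{model} is a narrow cospan $D$ equipped with elements $v\in V_D$ and $c\in p^{-1}(v)$ and an operation $*:L_D\times L_D\lra p^{-1}(v)$. A morphism of models is a morphism of cospans that preserves $v$, $c$ and $*$. Let $\bbB$ be a skeleton of the category of models, and define $\phi_\delta:\bbA\olra\bbB$ by $\phi_\delta(a,D)=D(a)$.
\end{defn}

The category $\bbB$ is small and $\phi_\delta$ is $\delta$-bounded. Let $T$ be its Isbell monad. The free model $Y^+$ on a narrow cospan $Y$ is obtained by adding a new element $v$ to $V_Y$, with fibre $\{c\}\sqcup(L_Y\times L_Y)$. This leaves $L_Y$ unchanged, so no further elements are needed.

\begin{lem}\label{compute}
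For every cospan $X$, the set $S_{TX}$ is a singleton, and
\[
E_{TX}=\beta L_X\ \sqcup\ \beta_\delta N_X\ \sqcup\ \big(\{c\}\sqcup(\beta L_X\times\beta L_X)\big),\qquad
V_{TX}=\{o\}\ \sqcup\ \beta_\delta W_X\ \sqcup\ \{v\}.
\]
The three summands of $E_{TX}$ lie over the respective summands of $V_{TX}$. At a morphism $f:X\lra D$ into a model, $o,v,c$ take the values with the same names in $D$, an ultrafilter $u$ takes the value $\lim_uf$, and a pair $(u,u')$ takes the value $(\lim_uf)*(\lim_{u'}f)$.
\end{lem}

\begin{proof}
A \emph{reduction} of $X$ consists of a finite partition of $L_X$ and partitions of $N_X$ and $W_X$ into fewer than $\delta$ blocks, such that $p$ maps each block of $N_X$ into a block of $W_X$. The blocks, together with a point $o$, form a narrow cospan $Y$ with a morphism $X\lra Y$. The set $L_Y$ consists of the blocks of $L_X$. Reductions are directed under refinement.

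Each $f:X\lra D$ factors through the reduction given by the fibres of $f$ on $L_X$, $N_X$ and $W_X$. Whenever $f$ factors through a reduction $Y$, it factors as $X\lra Y^+\lra D$ for a unique morphism of models $Y^+\lra D$. So an element of $TX$ is determined by its values at the maps $X\lra Y^+$, and these values are compatible with refinement. Conversely, a compatible system of values extends along the morphisms $Y^+\lra D$ to an element of $TX$; the extension is well defined by directedness. Thus $TX$ is the inverse limit of the cospans $Y^+$.

The bonding maps preserve the decompositions
\[
E_{Y^+}=L_Y\sqcup N_Y\sqcup\{c\}\sqcup(L_Y\times L_Y),\qquad V_{Y^+}=\{o\}\sqcup W_Y\sqcup\{v\},
\]
so the limit can be computed summand by summand. The inverse limit of the finite partitions of a set $I$ is $\beta I$, and that of its partitions into fewer than $\delta$ blocks is $\beta_\delta I$. Every partition of the appropriate kind of $L_X$, $N_X$ or $W_X$ occurs in a reduction. The stated description follows.
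\end{proof}

In particular, $S_X$ is a singleton for every algebra $(X,\xi)$, and $\xi(o)=o$.

Let $K$ be a compact Hausdorff space. An operation $*:K\times K\lra K$ is \emph{$\delta$-continuous} if
\[
\textstyle\lim_{\CU}(x_i*y_i)=(\lim_{\CU}x_i)*(\lim_{\CU}y_i)
\]
for all families $(x_i),(y_i)$ in $K$ and all $\delta$-complete ultrafilters $\CU$ on their index set. Write $[K]$ for the cospan $K\lra1\longleftarrow1$, and $\ell:\beta K\lra K$ for the limit map. By Lemma \ref{compute},
\[
E_{T[K]}=\beta K\sqcup\{c\}\sqcup(\beta K\times\beta K),\qquad V_{T[K]}=\{o,v\}.
\]

\begin{lem}\label{spaces}
Let $K$ be a compact Hausdorff space with a point $0$ and a $\delta$-continuous operation $*$. Then
\[
\xi(u)=\ell(u),\qquad\xi(c)=0,\qquad\xi(u,u')=\ell(u)*\ell(u')
\]
defines an algebra structure on $[K]$. Continuous maps that preserve $0$ and $*$ are homomorphisms.
\end{lem}

\begin{proof}
The unit law holds because $\eta(x)$ is the principal ultrafilter $\dot x$. The associative law needs to be checked only on $E_{TT[K]}$. For $U\in\beta\beta K$, let $\flat U\in\beta K$ be its image under the multiplication of the ultrafilter monad, so that $\lim_{\flat U}f=\lim_{u\to U}\lim_uf$. We have $L_{T[K]}=\beta K$ and $N_{T[K]}=\{c\}\sqcup(\beta K\times\beta K)$. Evaluating at an arbitrary $f:[K]\lra D$, by means of (\ref{monad}) and Lemma \ref{compute}, gives
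\[
\begin{array}{l|l|l}
\Theta\in E_{TT[K]}&m(\Theta)&T\xi(\Theta)\\ \hline
U\in\beta\beta K&\flat U&\ell_*U\\
c&c&c\\
(U,U')\in\beta\beta K\times\beta\beta K&(\flat U,\flat U')&(\ell_*U,\ell_*U')\\
\dot c\in\beta_\delta N_{T[K]}&c&\dot 0\\
\CU\in\beta_\delta(\beta K\times\beta K)&(\flat\pi_{1*}\CU,\flat\pi_{2*}\CU)&\xi_*\CU
\end{array}
\]
Here a lower star denotes the image of an ultrafilter, and $\pi_1,\pi_2$ are the projections. In the last row we used that $L_D$ is finite, so that the operation of $D$ commutes with limits along $\CU$.

Now apply $\xi$ to the last two columns. The first four rows give equal results, since $\ell(\flat U)=\ell(\ell_*U)$. The last row gives $(\lim_{\CU}\ell\pi_1)*(\lim_{\CU}\ell\pi_2)$ and $\lim_{\CU}(\ell\pi_1*\ell\pi_2)$, which are equal by $\delta$-continuity. The assertion about homomorphisms follows from the formulas for $\xi$, because $T$ acts on a map $[K]\lra[K']$ by taking images of ultrafilters.
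\end{proof}

\begin{prop}\label{nocolimit}
If all $\delta$-complete ultrafilters are principal, then $\CM(\phi_\delta)$ does not have all coequalizers.
\end{prop}

\begin{proof}
The elements $o,v\in V_{T\emptyset}$ correspond to two homomorphisms from the free algebra on $\emptyset\lra1\longleftarrow\emptyset$ to the initial algebra $T\emptyset$. Suppose that they have a coequalizer $(P,\zeta)$. Then $\zeta(v)=o$, and $P$ has a homomorphism to every algebra in which the structure map sends $v$ to $o$.

Let $P_0$ be the subcospan $L_P\lra\{o\}\longleftarrow S_P$ of $P$. Since $V_{TP_0}=\{o,v\}$, the composite $TP_0\lra TP\lra P$ takes its values in $P_0$. So $P_0$ is a subalgebra.

For an ordinal $\alpha$, give the compact ordinal space $K=\alpha+1$ the point $0$ and the operation $x*y=\min(x+1,\alpha)$. By the hypothesis, every operation is $\delta$-continuous. So $[K]$ is an algebra by Lemma \ref{spaces}, and there is a homomorphism $h:P_0\lra[K]$. Put $I=h(L_P)$. The surjection $P_0\lra[I]$ has a section in $\PA$, so $TP_0\lra T[I]$ is surjective. Hence $[I]$ is a subalgebra of $[K]$. This means that $I$ contains $0$, is closed under $*$, and is topologically closed. By induction, $I=\alpha+1$. Thus $L_P$ maps onto $\alpha+1$ for every ordinal $\alpha$, which is impossible.
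\end{proof}

\begin{prop}\label{noadjoint}
If there is no $\delta$-strongly compact cardinal, then some limit-preserving functor $\CM(\phi_\delta)\lra\Set$ is not representable.
\end{prop}

\begin{proof}
By Theorem \ref{ketonen}, the regular cardinals $\lambda\geq\delta$ that carry no uniform $\delta$-complete ultrafilter form a proper class $\Lambda$. For $\lambda\in\Lambda$, give the ordinal space $\lambda+1$ the point $0$ and the operation
\[
x*y=\begin{cases}y&\text{if }x=\lambda,\\0&\text{if }x<\lambda.\end{cases}
\]
Every $\delta$-complete ultrafilter on $\lambda$ concentrates on a bounded set. So a limit along a $\delta$-complete ultrafilter equals $\lambda$ only if almost all terms do, and $*$ is $\delta$-continuous. Let $(A_\lambda,\xi)$ be the algebra given by Lemma \ref{spaces}. For all $\lambda,\lambda'\in\Lambda$, the map $A_{\lambda'}\lra A_\lambda$ with constant value $0$ is a homomorphism.

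We claim that there is at most one homomorphism $h:A_\lambda\lra(X,\zeta)$ when $|E_X|<\lambda$. By regularity, $h$ is constant on an unbounded set $J\subseteq\lambda$. Choose $x\in J$, and an ultrafilter $u$ that contains $J$ and converges to $\lambda$. For every $y\leq\lambda$ we have $Th(u,\dot y)=Th(\dot x,\dot y)$, and therefore
\[
h(y)=h\xi(u,\dot y)=h\xi(\dot x,\dot y)=h(0)=h\xi(c)=\zeta(c).
\]
The other two components of $h$ are also forced, since $S_X$ is a singleton. This proves the claim.

Because of the constant homomorphisms, the sets $\CM(\phi_\delta)(A_\lambda,X)$ are either all empty or all nonempty. In the second case they are singletons for $\lambda>|E_X|$. So the product
\[
\Phi(X)=\prod_{\lambda\in\Lambda}\CM(\phi_\delta)(A_\lambda,X)
\]
can be computed over any sufficiently long initial segment of $\Lambda$. It defines a functor to $\Set$. For a small diagram a single segment suffices, so $\Phi$ preserves limits.

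Suppose that $\Phi$ is represented by $P$, with universal family $(g_\lambda:A_\lambda\lra P)$. For each $\lambda$, consider the element of $\Phi(A_\lambda)$ that is the identity at $\lambda$ and the constant homomorphism elsewhere. It gives a retraction of $g_\lambda$. Hence $|E_P|\geq\lambda$ for all $\lambda\in\Lambda$, a contradiction.
\end{proof}

\section{Isbell adjunctions and Kan adjunctions}

The results of the last two sections combine into the main theorems.

\begin{thm}\label{exact}
For an infinite cardinal $\delta$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(1)] There is a $\delta$-strongly compact cardinal.
\item[\rm(2)] For every $\delta$-bounded distributor $\phi$, the category $\CM(\phi)$ has a cogenerating set.
\item[\rm(3)] For every $\delta$-bounded distributor $\phi$, each limit-preserving functor from $\CM(\phi)$ to a locally small category has a left adjoint.
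\end{itemize}
In this case these categories are cocomplete. In particular, {\rm(2)} and {\rm(3)} are true for $\delta=\omega$, and they hold for all $\delta$ if and only if there is a proper class of almost strongly compact cardinals.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: This is Proposition \ref{cogenerator}.

$(2)\Rightarrow(3)$: The special adjoint functor theorem applies, since $\CM(\phi)$ is complete and well-powered.

$(3)\Rightarrow(1)$: If (1) fails, then $\delta$ is uncountable. The functor of Proposition \ref{noadjoint} has no left adjoint, because a right adjoint with values in $\Set$ is representable.

Cocompleteness follows by applying (3) to the diagonal functors.
\end{proof}

\begin{thm}\label{functorial}
\begin{itemize}
\item[\rm(1)] $\CK$ is a pseudofunctor $\Info^{\op}\lra\CCat$.
\item[\rm(2)] $\CM$ is a pseudofunctor $\Info_\delta\lra\CCat$ if $\delta=\omega$ or, more generally, if there is a $\delta$-strongly compact cardinal.
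\item[\rm(3)] $\CM$ is a pseudofunctor $\Info\lra\CCat$ if there is a proper class of strong cardinals, or a proper class of almost strongly compact cardinals.
\item[\rm(4)] If the measurable cardinals are bounded, then some $\CM(\phi)$ is not cocomplete. If there are no measurable cardinals, $\phi$ can be chosen with countable values and with a three-object domain.
\end{itemize}
For an infomorphism $(F,G)$, the right adjoints of $\CM(F,G)$ and $\CK(F,G)$ are liftings of $F^{\la}$ and $G^{\la}$, respectively.
\end{thm}

\begin{proof}
Let $(F,G):\phi\lra\psi$ be an infomorphism. It induces natural isomorphisms
\[
(\psi_{\uparrow}F^{\ra}X)(b')\cong\PA(X,\psi(F-,b'))\cong(\uphi X)(Gb')
\qquad\text{and}\qquad
\phi^*\circ G^{\ra}\cong F^{\la}\circ\psi^* .
\]
For the second one, note that both sides preserve colimits and send the presheaf represented by $b'$ to $\phi(-,Gb')\cong\psi(F-,b')$. These isomorphisms are compatible with composition of infomorphisms. By Lemma \ref{lift}, $F^{\la}$ and $G^{\la}$ lift pseudofunctorially to functors
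\[
\CM(\psi)\lra\CM(\phi)\qquad\text{and}\qquad\CK(\phi)\lra\CK(\psi).
\]
The liftings have left adjoints when their domains are cocomplete, and left adjoints of a pseudofunctorial family are again pseudofunctorial. All the categories in question are complete, so only cocompleteness remains to be checked.

Adjoint functors between locally presentable categories are accessible, and the algebras of an accessible monad on a locally presentable category are locally presentable \cite[2.23 and 2.78]{AR}. This applies to $\phi_*\circ\phi^*$ and proves (1). Assertions (2) and (3) follow from Theorem \ref{exact} and Proposition \ref{strong}. Assertion (4) is Proposition \ref{nocolimit}, with $\delta=\omega_1$ in the second case.
\end{proof}

We turn to the free cocompletion. As in \cite{SZ}, consider the distributors
\[
\mathbf Y(\bbA):\bbA\olra\PA,\quad(a,X)\mapsto X(a),\qquad\qquad
\mathbf Y^{\dag}(\bbA):\PdA\olra\bbA,\quad(Z,a)\mapsto Z(a).
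\]
A functor $F$ gives infomorphisms $\mathbf Y(F)=(F,F^{\la})$ and $\mathbf Y^{\dag}(F)=(F^{\la},F)$, where $F^{\la}$ now also denotes restriction of covariant functors. Over $\Set$, each of these distributors has one large side.

\begin{thm}\label{factor}
\begin{itemize}
\item[\rm(1)] The constructions $\CM$ and $\CK$ apply to $\mathbf Y(\bbA)$ and $\mathbf Y^{\dag}(\bbA)$ respectively, and $\CM\circ\mathbf Y\simeq\CP\simeq\CK\circ\mathbf Y^{\dag}$.
\item[\rm(2)] If $\CM(\phi)$ is cocomplete for every distributor $\phi$ between small categories, then no such $\CM(\phi)$ is equivalent to the category of presheaves on a nonempty small category.
\end{itemize}
\end{thm}

\begin{proof}
(1) The liftings in Lemma \ref{lift} depend only on the Kleisli categories. We have $\mathbf Y(\bbA)_{\uparrow}X=\PA(X,-)$. Also $\mathbf Y^{\dag}(\bbA)^*X$ is the functor $Z\mapsto\int^aX(a)\times Z(a)$, which is the cocontinuous extension of $X$ to $[\bbA,\Set]$. By the Yoneda lemma and the universal property of the free cocompletion, both Kleisli categories are $\PA$, and both monads are the identity. In each case the lifting attached to $F$ is $F^{\la}$, whose left adjoint is $F^{\ra}=\CP F$.

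(2) By Theorem \ref{functorial}(4), there is a proper class of measurable cardinals. We show that if $\CM(\phi)$ is locally presentable, then it is a preorder. This suffices, since the presheaves on a nonempty small category are locally presentable and do not form a preorder.

Fix an object $a$ of the domain $\bbA$ of $\phi$. Choose a measurable $\kappa$ such that $\phi$ is $\kappa$-bounded and the free algebra on $\bbA(-,a)$ is $\kappa$-presentable. Let $\CU$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa$, and let $X_\alpha$ be the coproduct of $\alpha$ copies of $\bbA(-,a)$. A morphism $f:X_\kappa\lra\phi(-,b)$ is a family $(f_i)_{i<\kappa}$ in $\phi(a,b)$, so $\theta(f)=\lim_{\CU}f_i$ defines an element $\theta\in TX_\kappa(a)$. The free algebra $TX_\kappa$ is the colimit of the chain $(TX_\alpha)_{\alpha<\kappa}$. By presentability, $\theta$ comes from some $TX_\alpha$. Thus $\lim_{\CU}f_i$ depends only on $(f_i)_{i<\alpha}$. As $\alpha\notin\CU$, this forces $|\phi(a,b)|\leq1$ for all $b$. Since $a$ was arbitrary, every $TX$ is subterminal. So is every algebra, being a retract of some $TX$.
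\end{proof}

The enriched case reduces to the ordinary one by the following observation.

\begin{prop}\label{presentable}
Let $\CC$ and $\CD$ be locally presentable, and let $L:\CC\lra\CD^{\op}$ have a right adjoint $R$. Then $\CC^{RL}$ is equivalent to $\CM(\psi)$ for a distributor $\psi$ between small categories.
\end{prop}

\begin{proof}
Choose full embeddings $I:\CC\lra\PA$ and $J:\CD\lra[\bbB,\Set]$ with left adjoints $I_!$ and $J_!$, where $\bbA$ and $\bbB$ are small \cite[1.46]{AR}. The composite $J^{\op}LI_!:\PA\lra\PdB$ is left adjoint to $IRJ_!^{\op}$. It is therefore isomorphic to $\psi_{\uparrow}$, where $\psi(a,-)$ is its value at $\bbA(-,a)$. Since $J_!J\cong1$, the Isbell monad of $\psi$ is isomorphic to $IRLI_!$. The underlying presheaf of any algebra is a retract of an object of $\CC$, hence lies in $\CC$ up to isomorphism. On $\CC$ the monad restricts to $RL$.
\end{proof}

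\begin{cor}\label{enriched}
Let $\CV$ be a locally presentable symmetric monoidal closed category. For distributors $\phi$ between small $\CV$-categories, the $\CV$-categories $\CK(\phi)$ are complete and cocomplete, and infomorphisms induce $\CV$-adjunctions between them pseudofunctorially. The same holds for $\CM(\phi)$ under either hypothesis of Theorem \ref{functorial}{\rm(3)}.
\end{cor}

\begin{proof}
The ordinary categories underlying $\PA$, $\PB$ and $(\PdB)^{\op}$ are locally presentable. So the ordinary categories of algebras are cocomplete: by accessibility for $\CK$, and by Proposition \ref{presentable} and Theorem \ref{functorial}(3) for $\CM$. The $\CV$-categories of algebras are complete, with limits created by the forgetful functors. The liftings of $F^{\la}$ and $G^{\la}$ are $\CV$-functors \cite{Str}, and they preserve cotensors.

A cotensor-preserving $\CV$-functor on a cotensored $\CV$-category has a left adjoint if its underlying functor has one \cite[Theorem 4.85]{Kel}. This gives the $\CV$-adjunctions. Next, cotensoring algebras with an object of $\CV$ is a lifting of a right adjoint, so it has an ordinary left adjoint by the adjoint lifting theorem. Hence the functors underlying the covariant hom-functors have left adjoints, and the same result of \cite{Kel} provides tensors. Finally, ordinary colimits in a cotensored $\CV$-category are conical colimits \cite[Section 3.8]{Kel}. Together with tensors, they give all weighted colimits.
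\end{proof}

\begin{rem}
For a distributor enriched over a small quantaloid $\CQ$, the Isbell adjunction restricts, for each object of $\CQ$, to an adjunction between the complete lattices of presheaves of that type. Apply Proposition \ref{presentable} to it, using the Yoneda embeddings. The values of $\psi$ are then hom-sets of a lattice, so they have at most one element. In this sense the setting of \cite{SZ} falls under the case $\delta=\omega$, where no large cardinal is needed.
\end{rem}

\section{Concluding remarks and questions}

The two halves of the functoriality theorem of Shen and Zhang behave differently over $\Set$. The half concerning Kan adjunctions is a theorem of ZFC. The half concerning Isbell adjunctions is a theorem of ZFC for finite values, but it cannot be proved in ZFC, if ZFC is consistent, even for countable values. In its strong form, with cogenerating sets, it is equivalent to the existence of a proper class of almost strongly compact cardinals.

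These statements concern the algebras of the monads. The closure of the presheaves $\phi(-,b)$ under limits in $\PA$ is another possible substitute for $\CM(\phi)$, in general a different one. It is reflective by the special adjoint functor theorem, and the set-theoretic issues studied here do not arise for it.

Two questions remain open. First, we have not determined the exact strength of cocompleteness alone. It implies a proper class of measurable cardinals, and it follows from a proper class of strong cardinals. Is it equivalent to a familiar large cardinal axiom? Second, the distributors $\phi_\delta$ all have the same three-object domain. For which small categories $\bbA$ does ZFC prove that $\CM(\phi)$ is cocomplete for every $\phi$ with domain $\bbA$?

\begin{thebibliography}{STZ2016}

\bibitem[Ada1977]{Ada} J. Ad\'amek. Colimits of algebras revisited. {\em Bulletin of the Australian Mathematical Society}, 17:433--450, 1977.

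\bibitem[AR1994]{AR} J. Ad\'amek and J. Rosick\'y. {\em Locally Presentable and Accessible Categories}. Cambridge University Press, 1994.

\bibitem[AL2021]{AL} T. Avery and T. Leinster. Isbell conjugacy and the reflexive completion. {\em Theory and Applications of Categories}, 36:306--347, 2021.

\bibitem[BU2017]{BU} W. Boney and S. Unger. Large cardinal axioms from tameness in AECs. {\em Proceedings of the American Mathematical Society}, 145:4517--4532, 2017.

\bibitem[Bor1994]{Bor} F. Borceux. {\em Handbook of Categorical Algebra, Volume 2}. Cambridge University Press, 1994.

\bibitem[BR2017]{BR} A. Brooke-Taylor and J. Rosick\'y. Accessible images revisited. {\em Proceedings of the American Mathematical Society}, 145:1317--1327, 2017. arXiv:1506.01986.

\bibitem[DiL2020]{DiL} I. Di Liberti. Codensity: Isbell duality, pro-objects, compactness and accessibility. {\em Journal of Pure and Applied Algebra}, 224, 2020. arXiv:1910.01014.

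\bibitem[GS1989]{GS} M. Gitik and S. Shelah. On certain indestructibility of strong cardinals and a question of Hajnal and Shelah. {\em Archive for Mathematical Logic}, 28:35--42, 1989.

\bibitem[Isb1960]{Isb} J. R. Isbell. Adequate subcategories. {\em Illinois Journal of Mathematics}, 4:541--552, 1960.

\bibitem[Kan2003]{Kan} A. Kanamori. {\em The Higher Infinite}, second edition. Springer, 2003.

\bibitem[Kel1982]{Kel} G. M. Kelly. {\em Basic Concepts of Enriched Category Theory}. Cambridge University Press, 1982.

\bibitem[Ket1972]{Ket} J. Ketonen. Strong compactness and other cardinal sins. {\em Annals of Mathematical Logic}, 5:47--76, 1972.

\bibitem[LS2017]{LS} H. Lai and L. Shen. Fixed points of adjoint functors enriched in a quantaloid. {\em Fuzzy Sets and Systems}, 321:1--28, 2017.

\bibitem[Lei2013]{Lei} T. Leinster. Codensity and the ultrafilter monad. {\em Theory and Applications of Categories}, 28:332--370, 2013.

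\bibitem[Lin1969]{Lin} F. E. J. Linton. An outline of functorial semantics. In {\em Seminar on Triples and Categorical Homology Theory}, Lecture Notes in Mathematics 80, pages 7--52. Springer, 1969.

\bibitem[Mac1998]{Mac} S. Mac Lane. {\em Categories for the Working Mathematician}, second edition. Springer, 1998.

\bibitem[MP1989]{MP} M. Makkai and R. Par\'e. {\em Accessible Categories: The Foundations of Categorical Model Theory}. American Mathematical Society, 1989.

\bibitem[PH2020]{PH} D. Pavlovic and D. J. D. Hughes. Nucleus I: Adjunction spectra in recommender systems and descent. arXiv:2004.07353.

\bibitem[STZ2016]{STZ} L. Shen, Y. Tao and D. Zhang. Chu connections and back diagonals between $\CQ$-distributors. {\em Journal of Pure and Applied Algebra}, 220:1858--1901, 2016.

\bibitem[ST2016]{ST} L. Shen and W. Tholen. Topological categories, quantaloids and Isbell adjunctions. {\em Topology and its Applications}, 200:212--236, 2016.

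\bibitem[SZ2013]{SZ} L. Shen and D. Zhang. Categories enriched over a quantaloid: Isbell adjunctions and Kan adjunctions. {\em Theory and Applications of Categories}, 28:577--615, 2013. arXiv:1307.5625.

\bibitem[Str1972]{Str} R. Street. The formal theory of monads. {\em Journal of Pure and Applied Algebra}, 2:149--168, 1972.

\bibitem[Tay1972]{Tay} W. Taylor. Residually small varieties. {\em Algebra Universalis}, 2:33--53, 1972.

\bibitem[Usu2021]{Usu} T. Usuba. A note on $\delta$-strongly compact cardinals. {\em Topology and its Applications}, 301, 2021. arXiv:2001.02124.

\end{thebibliography}
\end{document}
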